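\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\gamma}
\newcommand{\ph}{\varphi}
\allowdisplaybreaks

\title{A continuous phase transition for\\ interdependent preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the giant joint (mutually connected) component of $r\ge2$ preferential attachment graphs that grow on a common vertex set and suffer random vertex failures. Its limiting density is described by an age-dependent branching process. We prove that this density is a continuous function of the retention probability for all values of the parameters. The abrupt collapse known for interdependent Erd\H os--R\'enyi graphs, and predicted for configuration models, therefore does not occur when the layers share their order of arrival. We also give a necessary and sufficient condition on the degree exponents for the threshold to vanish; for identical layers it reads $\tau\le 2+1/r$. For identical layers with a positive threshold we compute the critical exponent. In particular, two Barab\'asi--Albert layers have a threshold $p_c>0$, above which the density is of order $(p-p_c)^2\log(1/(p-p_c))$.
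\end{abstract}

\section{Introduction}

This paper concerns the robustness of several networks that depend on one another and have grown together. Vertices arrive one by one, and each newcomer links to older vertices in each of $r$ layers by preferential attachment. Afterwards, every vertex is retained with probability $p$ and fails otherwise. A set of retained vertices is jointly connected if it induces a connected graph in every layer. The largest such set is what remains operational when each layer, a power grid and its control network for instance, can only use vertices that are also served by the other layers.

This form of percolation was introduced by Buldyrev, Parshani, Paul, Stanley and Havlin \cite{BPPSH}. They predicted that, unlike an ordinary giant component, the giant joint component appears with a jump. For Erd\H os--R\'enyi layers this was proved by Molloy \cite{Molloy} and by Jerrum and Makai \cite{JM}. Non-rigorous calculations for configuration models indicate that the jump withstands degree correlations \cite{MYLG,WK}. Even if every vertex has the same degree in both layers, a jump is predicted whenever the degrees have finite variance, while the threshold is predicted to vanish for power laws with exponent $\tau<3$ \cite{BSC}. Continuous transitions have been reported in simulations of diluted lattices \cite{SGP}.

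All of these models are static. The standard models of growing multiplex networks are due to Nicosia, Bianconi, Latora and Barthelemy \cite{NBLB} and to Kim and Goh \cite{KG}. In them a vertex has the same age in every layer, which correlates the layers even when their attachment choices are independent. Percolation on a single preferential attachment graph is well understood \cite{BR,DM,HHR}. For two or more layers we know of no rigorous result on the size of the giant joint component, on its threshold, or on the order of its transition.

We answer these questions for independent affine preferential attachment layers. Theorem~\ref{T} gives a law of large numbers at every $p$ and shows that the limiting density is \emph{continuous} in $p$, however light the tails of the degrees are. Proposition~\ref{P.robust} characterizes when the threshold is zero. For two identical layers this happens exactly when $\tau\le5/2$, and not for all $\tau<3$ as the static calculation would suggest. Proposition~\ref{P.exp} gives the critical exponent.

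The reason for continuity is that the local equations are invariant under shifts of the logarithmic age, except at the boundary formed by the newest vertices. Moving a nonzero solution away from this boundary creates slack, and the slack pays for a small decrease of $p$. The same shift shows that nearly all of the giant can be generated from $o(n)$ old vertices by a local activation rule. This reduces the global problem of joint connectivity to connecting those few vertices.

Several ingredients come from earlier work. We use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}. The logarithmic age, which makes the age of a typical vertex exponential, is used for local limits in \cite{RTV,BDO}, and as in \cite{BDO} we couple several explorations at once to get convergence in probability. The upper bound through a tree with a child in every layer follows \cite{JM}, and the activation rule is the weak bootstrap rule of \cite{BDMC}. The shift arguments are a form of the sliding method \cite{BN}, and they resemble the travelling waves of spatially coupled codes and graphs \cite{KRU,HMU}. The closest precedent we know for the phenomenon is Riordan's theorem \cite{Riordan} that the $k$-core emerges continuously in the inhomogeneous random graph with kernel $c/\sqrt{xy}$.

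Our results do not cover uniform attachment, or rules in which the choices in one layer depend on the degrees in another. The critical exponent is obtained for identical layers only, and we have no closed formula for a positive threshold.

Section~\ref{S.model} constructs the model and Section~\ref{S.limit} states the main theorem. Section~\ref{S.app} applies it to the threshold and the critical behavior. The proofs are collected in Section~\ref{S.proofs}, beginning with the coupling.

\section{The growing multiplex}\label{S.model}

Fix $r\ge2$ and, for $1\le\ell\le r$, an integer $m_\ell\ge2$ and a real number $\delta_\ell>-m_\ell$. Layer $\ell$ starts with $m_\ell$ edges from vertex $2$ to vertex $1$. Each vertex $v\ge3$ sends $m_\ell$ edges, one after another, to vertices $j<v$, choosing $j$ with probability proportional to its current degree in that layer plus $\delta_\ell$. The layers are independent. Set
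\[
\theta_\ell=m_\ell+\delta_\ell,\qquad \g_\ell=\frac{m_\ell}{2m_\ell+\delta_\ell}\in(0,1),\qquad \tau_\ell=1+\frac1{\g_\ell},
\]
and note that $m_\ell(1-\g_\ell)=\g_\ell\theta_\ell$. The number $\tau_\ell\in(2,\infty)$ is the power-law exponent of the degrees, and $\delta_\ell=0$ gives the Barab\'asi--Albert model. We drop the index $\ell$ from formulas that involve only one layer.

Independently of the edges, each vertex is \emph{open} with probability $p$. Write $\cM_n$ for the multiplex on the vertices $v\le n$; it is convenient to allow real $n$.

\begin{definition}
A set of open vertices is \emph{jointly connected} if it induces a connected graph in each layer, directions being ignored. The maximal such sets partition the open vertices and are called \emph{joint components}. We denote by $C_1(n)\ge C_2(n)$ the sizes of the two largest joint components of $\cM_n$.
\end{definition}

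We will use the following representation of a layer; see \cite[Theorem 2.1]{BBCS} for $\delta\ge0$ and \cite[Theorem 5.10]{vdH} for $\delta>-m$. Let $\Gamma_j,\Gamma_j'$, $j\ge2$, be independent Gamma variables with scale one and shapes $\theta$ and $(2j-3)m+(j-1)\delta$, respectively. For any $W_1=w_1>0$, put
\[
w_j=W_{j-1}\Gamma_j/\Gamma'_j,\qquad W_j=W_{j-1}+w_j.
\]
Conditionally on these variables, all edges are independent, and an edge sent by $v$ ends at $j<v$ with probability $w_j/W_{v-1}$. We write $w(S)=\sum_{j\in S}w_j$, $W_u=W_{\lfloor u\rfloor}$ and $\xi_j=j^{\g}w_j$. Superscripts indicate the layer, and $\boldsymbol\xi_j=(\xi_j^1,\dots,\xi_j^r)$.

\section{The limiting density}\label{S.limit}

The \emph{age} of a vertex $v$ in $\cM_n$ is $\log(n/v)$. Informally, a vertex lies in the giant if it is open and has a good neighbor in each layer, where a neighbor is good if it meets the same requirement without using the edge through which it was reached. For a vertex of age $a$, we will write $x_\ell(a)$ for the probability that a given outbound layer-$\ell$ edge leads to a good neighbor. The number of good inbound neighbors will be Poisson with mean $\xi^\ell y_\ell(a)$.

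To make this precise, let $\cQ=([0,1]\times[0,\infty))^r$, ordered coordinatewise. For $z=(x_\ell,y_\ell)_{\ell\le r}\in\cQ$ and $\boldsymbol\xi\in(0,\infty)^r$, define
\[
\Psi(\boldsymbol\xi,z)=\prod_{\ell=1}^r\Big(1-(1-x_\ell)^{m_\ell}e^{-\xi^\ell y_\ell}\Big),
\]
and let $\Psi_\ell$ be the same product with $m_\ell-1$ in place of $m_\ell$ in the $\ell$th factor. Take the $\xi^\ell$ independent and Gamma distributed with shape $\theta_\ell$ and mean one, and set
\[
F(z)=E[\Psi(\boldsymbol\xi,z)],\qquad U_\ell(z)=E[\xi^\ell\Psi(\boldsymbol\xi,z)],\qquad V_\ell(z)=E[\Psi_\ell(\boldsymbol\xi,z)].
\]
Each of these is a product, over the layers, of factors of the form
\begin{equation}\label{factor}
1-(1-x)^{m-i}(1+y/\theta)^{-\theta-j}.
\end{equation}
Here $(i,j)=(0,0)$, except in the $\ell$th factor of $U_\ell$, where it is $(0,1)$, and in that of $V_\ell$, where it is $(1,0)$. The functions are continuous and nondecreasing, and since $m_\ell\ge2$,
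\begin{equation}\label{order}
x_1\cdots x_r\le V_\ell\le F\le U_\ell\le1 .
\end{equation}

A \emph{profile} is a measurable map $\ph=(x_\ell,y_\ell)_{\ell\le r}:[0,\infty)\to\cQ$. Let $\cK_p\ph$ be the profile with coordinates
\begin{equation}\label{K}
p(1-\g_\ell)\int_a^\infty e^{-(1-\g_\ell)(b-a)}U_\ell(\ph(b))\,db,
\qquad
p\g_\ell\theta_\ell\int_0^a e^{\g_\ell(a-b)}V_\ell(\ph(b))\,db .
\end{equation}
The operator $\cK_p$ is monotone in $\ph$ and in $p$. Its values are bounded above by the profile $\ph^{(1)}_p$ with coordinates $\big(p,\;p\theta_\ell(e^{\g_\ell a}-1)\big)$. Hence the iterates $\ph_p^{(s+1)}=\cK_p\ph_p^{(s)}$ decrease to a fixed point $\ph_p$, which dominates every \emph{subsolution}, that is, every $\ph$ with $\ph\le\cK_p\ph$. The profile $\ph_p$ is continuous in $a$. It is also nondecreasing in $a$, because $\cK_p$ preserves this property. Finally, define
\[
\zeta(p)=p\int_0^\infty e^{-a}F(\ph_p(a))\,da .
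\]

\begin{theorem}\label{T}
For any $r\ge2$, $m_\ell\ge2$ and $\delta_\ell>-m_\ell$, the following hold.
\begin{enumerate}
\item[i)] For every $p\in[0,1]$, as $n\to\infty$,
\[
C_1(n)/n\xrightarrow{P}\zeta(p)\qquad\text{and}\qquad C_2(n)/n\xrightarrow{P}0 .
\]
\item[ii)] The function $\zeta$ is nondecreasing and continuous on $[0,1]$, with $\zeta(0)=0$ and $\zeta(1)=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The threshold $p_c=\inf\{p:\zeta(p)>0\}$ is less than one. There is a unique giant joint component for $p>p_c$ and none for $p\le p_c$, and its density tends to zero as $p\downarrow p_c$.
\end{corollary}

\section{Applications to the phase transition}\label{S.app}

Our first application identifies the systems that survive any proportion of random failures short of one.

\begin{proposition}\label{P.robust}
Order the layers so that $\g_1\ge\dots\ge\g_r$. Then $p_c=0$ if and only if
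\begin{equation}\label{robust}
\g_j\ge\sum_{\ell=j}^r(1-\g_\ell)\qquad\text{for every }1\le j\le r .
\end{equation}
\end{proposition}

\begin{remark}
For $j=r$, condition \eqref{robust} is the familiar requirement $\tau_r\le3$ for a single layer. For identical layers, \eqref{robust} becomes $\tau\le2+1/r$. For two layers with $\tau_1\le\tau_2$, it says that $\tau_2\le3$ and $2/(\tau_1-1)+1/(\tau_2-1)\ge2$. Thus a Barab\'asi--Albert layer stays robust precisely when its partner has exponent at most $7/3$.
\end{remark}

The second application quantifies the continuity at a positive threshold. We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{proposition}\label{P.exp}
Suppose that all layers have the same parameters and that $\tau>2+1/r$. Let
\[
\beta=\frac{\min\{\tau-1,\;r(\tau-2)\}}{r(\tau-2)-1}.
\]
Then, as $\varepsilon\downarrow0$,
\[
\zeta(p_c+\varepsilon)\asymp
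\begin{cases}
\varepsilon^{\beta}, & \tau\ne2+1/(r-1),\\
\varepsilon^{\beta}\log(1/\varepsilon), & \tau=2+1/(r-1).
\end{cases}
\]
\end{proposition}

\begin{remark}
Two Barab\'asi--Albert layers fall in the second case, with $\beta=2$. As $\tau\to\infty$ we have $\beta\to1/r$, so the transition can have infinite slope although it never has a jump.
\end{remark}

\section{Proofs}\label{S.Proofs}\label{S.proofs}

We first couple neighborhoods with a branching process. We then prove part (ii) of Theorem~\ref{T}, which is needed for part (i), and finish with the two propositions. The letters $c$ and $C$ denote positive constants that may change from line to line, and whp means with probability tending to one.

\subsection{Coupling construction}

\begin{lemma}\label{L.weights}
The values $W_1^\ell$ can be chosen, as functions of the Gamma variables, so that almost surely the following hold for every $\ell$.
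\begin{enumerate}
\item[i)] $W_j^\ell\sim j^{1-\g_\ell}/(1-\g_\ell)$ and $\xi_j^\ell=O(\log j)$.
\item[ii)] For all $\kappa\in\mathbb R$ and $\lambda>1$, uniformly in $z\in\cQ$ as $u\to\infty$,
\[
\sum_{u<j\le\lambda u}j^\kappa\,\Psi(\boldsymbol\xi_j,z)=(F(z)+o(1))\int_u^{\lambda u}t^\kappa\,dt .
\]
The same is true with $(\Psi,F)$ replaced by $(\xi_j^\ell\Psi,U_\ell)$ or by $(\Psi_\ell,V_\ell)$.
\item[iii)] For each $\eta>0$ there is $\eta_0>0$ such that $w^\ell(\{j\le u:\min_k\xi_j^k\ge\eta_0\})\ge(1-\eta)W^\ell_u$ for all large $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Borel--Cantelli, $\Gamma_j=O(\log j)$ and $\Gamma'_j=(2m+\delta)j\,(1+O(j^{-1/3}))$. The series $\sum_j(\Gamma_j-\theta)/j$ converges almost surely, and $\theta/(2m+\delta)=1-\g$. Hence $\sum_j[\log(1+\Gamma_j/\Gamma_j')-(1-\g)/j]$ converges, and we can choose $W_1$ to obtain the asymptotics of $W_j$. It follows that $\xi_j=(1+o(1))\Gamma_j/\theta$, which completes (i).

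We have $\sup_{y\ge0}|e^{-(1+\epsilon)y}-e^{-y}|=O(|\epsilon|)$, so in (ii) we may replace $\xi_j^\ell$ by the i.i.d.\ variables $\Gamma^\ell_j/\theta_\ell$. The summands are continuous in $z$ on the compact set $([0,1]\times[0,\infty])^r$ and have an integrable envelope. The uniform strong law of large numbers and summation by parts give (ii). Part (iii) follows in the same way from the ordinary strong law.
\end{proof}

Until the end of the proof of Theorem~\ref{T}, probabilities are conditional on weights that satisfy Lemma~\ref{L.weights}. The unconditional statements then follow by bounded convergence.

Let $h=h_n$ and $t=t_n$ satisfy
\begin{equation}\label{scales}
1\le n/h\le(\log n)^{O(1)},\qquad t=O(\log\log n).
\end{equation}
For a vertex $v\in(h,n]$ we build a random tree $\cT(v)$ whose nodes carry vertices as labels. The root has label $v$, and nodes are open independently with probability $p$. A node is \emph{terminal} if its depth is $t$ or its label is at most $h$, and \emph{internal} otherwise. An internal node with label $u$ has the following children, independently for each layer $\ell$.
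\begin{enumerate}
\item It has $m_\ell$ \emph{older} layer-$\ell$ children, or $m_\ell-1$ if it is itself a younger layer-$\ell$ child. Their labels are independent and equal $j<u$ with probability $w_j^\ell/W^\ell_{u-1}$.
\item For each $i\in(u,n]$, independently, it has $\mathrm{Bin}(m_\ell,w_u^\ell/W^\ell_{i-1})$ \emph{younger} layer-$\ell$ children with label $i$.
\end{enumerate}

\begin{lemma}\label{L.coupling}
Uniformly over distinct $v,v'\in(h,n]$, one can couple $\cM_n$ with independent trees $\cT(v)$ and $\cT(v')$ so that whp the following hold. The trees have fewer than $\sqrt n$ nodes, and all labels are distinct. A node is open exactly when its label is. The edges of $\cM_n$ at the label of an internal node are exactly the tree edges at that node.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.weights}(i), $\rho:=\max_{\ell,\,j\le n}w_j^\ell/W_h^\ell\le n^{-c}$ for some $c\in(0,1)$, and the mean number of children of a node is at most $\Lambda=(\log n)^{O(1)}$. So the expected size of the trees is $n^{o(1)}$, and whp it is below $N=n^{c/3}$.

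Explore $\cM_n$ breadth-first from $v$ and $v'$, revealing at each step all edges at the label of one internal node. Suppose that at most $N$ labels have been seen. Given the past, the unrevealed edges are independent, and each is conditioned to avoid the vertices already treated. Those vertices have total probability at most $N\rho$. Thus the conditioning changes the law of the next set of children by $O(N\Lambda\rho)$ in total variation. The probability that a child repeats a label, either an earlier one or that of a sibling, is also $O(N\Lambda\rho)$. Summing over at most $N$ steps gives an error of $O(N^2\Lambda\rho)=o(1)$.
\end{proof}

Suppose that a rule declares some of the open terminal nodes to be \emph{good}, according to their labels. Call an internal node good if it is open and has a good child in every layer. For an internal node with label $v$ and depth $t-s$, let $x^s_\ell(v)$ be the probability that a given older layer-$\ell$ child is good. Let $\xi_v^\ell y_\ell^s(v)$ be the mean number of good younger layer-$\ell$ children, and put $\phi^s(v)=(x^s_\ell(v),y^s_\ell(v))_{\ell\le r}$. Then
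\begin{equation}\label{rec}
\begin{split}
x_\ell^s(v)&=\sum_{j<v}\frac{w_j^\ell}{W^\ell_{v-1}}\,P(\text{an older child with label $j$ is good}),\\
y_\ell^s(v)&=m_\ell\,v^{-\g_\ell}\sum_{v<i\le n}\frac1{W^\ell_{i-1}}\,P(\text{a younger child with label $i$ is good}).
\end{split}
\end{equation}
The probability of having no good younger layer-$\ell$ child equals $\exp(-(1+O(\rho))\xi^\ell_vy^s_\ell(v))$, and it is at most $\exp(-\xi^\ell_vy^s_\ell(v))$. Therefore, if the node is the root or an older child,
\begin{equation}\label{good}
0\le P(\text{the node is good})-p\,\Psi(\boldsymbol\xi_v,\phi^s(v))\le C\rho .
\end{equation}
For a younger layer-$\ell$ child, the same holds with $\Psi_\ell$ in place of $\Psi$.

\subsection{Proof of Theorem~\ref{T}(ii)}

Suppose $\zeta(p)>0$ and write $\ph_p=(x_\ell,y_\ell)_{\ell \le r}$. Since $U_\ell\ge F$, we have $x_\ell(0)>0$ for every $\ell$. Extend $\ph_p$ to negative ages by
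\[
x_\ell(a)=x_\ell(0)e^{(1-\g_\ell)a},\qquad y_\ell(a)=0,\qquad a<0 .
\]
The extension is continuous and nondecreasing, and for all real $a$,
\begin{equation}\label{ext}
x_\ell(a)=p(1-\g_\ell)\int_{a\vee0}^\infty e^{-(1-\g_\ell)(b-a)}U_\ell(\ph_p(b))\,db,\qquad
y_\ell(a)=p\g_\ell\theta_\ell\int_0^{a\vee0}e^{\g_\ell(a-b)}V_\ell(\ph_p(b))\,db .
\end{equation}

\begin{lemma}\label{L.shift}
Let $p<1$, $\zeta(p)>0$ and $\sigma>0$. Then $\zeta(\lambda p)\ge\lambda e^{-\sigma}\zeta(p)$ for all $\lambda<1$ sufficiently close to one.
\end{lemma}

\begin{proof}
Let $\nu=\prod_\ell(x_\ell(0)e^{-\sigma}/2)$ and $\kappa=p\sigma\nu\min_\ell\g_\ell/2>0$. For $\lambda\in[1/2,1)$, define a profile $\tilde\ph$ by
\[
\tilde x_\ell(a)=\lambda x_\ell(a-\sigma),\qquad
\tilde y_\ell(a)=\big(\lambda y_\ell(a-\sigma)+\kappa\theta_\ell e^{\g_\ell(a-\sigma)}\big)1(a\ge\sigma).
\]
Let $a\ge\sigma$. The bound $\ph_p\le\ph_p^{(1)}$ gives $x_\ell\le p$ and $\theta_\ell+y_\ell(a-\sigma)\le\theta_\ell e^{\g_\ell(a-\sigma)}$. Hence
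\[
\frac{1-\tilde x_\ell(a)}{1-x_\ell(a-\sigma)}\le\frac{1-\lambda p}{1-p},\qquad
\frac{\theta_\ell+\tilde y_\ell(a)}{\theta_\ell+y_\ell(a-\sigma)}\ge\lambda+\kappa .
\]
For $\lambda$ near one we have $((1-\lambda p)/(1-p))^{m_\ell}\le(\lambda+\kappa)^{\theta_\ell}$ for all $\ell$. Every factor \eqref{factor} is then at least as large at $\tilde\ph(a)$ as at $\ph_p(a-\sigma)$, and so are $F$, $U_\ell$ and $V_\ell$.

By \eqref{ext}, the ages $b\ge\sigma$ therefore contribute at least $\lambda\ph_p(a-\sigma)$ to $\cK_{\lambda p}\tilde\ph(a)$, for every $a\ge0$. For $b<\sigma$, \eqref{order} gives $V_\ell(\tilde\ph(b))\ge\nu$. If $a\ge\sigma$, these ages add at least
\[
\lambda p\g_\ell\theta_\ell\,\sigma\nu\,e^{\g_\ell(a-\sigma)}\ge\kappa\theta_\ell e^{\g_\ell(a-\sigma)}
\]
to the coordinate $y_\ell$. Thus $\tilde\ph\le\cK_{\lambda p}\tilde\ph$, so $\tilde\ph\le\ph_{\lambda p}$, and
\[
\zeta(\lambda p)\ge\lambda p\int_\sigma^\infty e^{-a}F(\ph_p(a-\sigma))\,da=\lambda e^{-\sigma}\zeta(p).\qedhere
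\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(ii)]
The function $\zeta$ is the decreasing limit, as $s\to\infty$, of the continuous nondecreasing functions $p\mapsto p\int_0^\infty e^{-a}F(\ph_p^{(s)}(a))\,da$. It is therefore nondecreasing and right-continuous. Left-continuity at $p\in(0,1)$ is trivial if $\zeta(p)=0$. Otherwise it follows from Lemma~\ref{L.shift}, by letting $\lambda\uparrow1$ and then $\sigma\downarrow0$.

Now let $0<\epsilon<1/r$. The constant profile $x_\ell\equiv1-\epsilon$, $y_\ell\equiv0$ is a subsolution as soon as $p(1-\epsilon^2)^r\ge1-\epsilon$, which holds for all $p$ near one. For such $p$ we get $\zeta(p)\ge1-\epsilon$. Since $\zeta(p)\le p$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{T}(i)}

The argument consists of an upper bound, the construction of a large set by activation, and the proof that this set is jointly connected.

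\begin{lemma}\label{L.upper}
We have $\limsup_{n} E[C_1(n)+C_2(n)]/n\le\zeta(p)$.
\end{lemma}

\begin{proof}
Fix $t$, take $h=n/\log n$, and declare every open terminal node good. Suppose that the coupling succeeds at $v$ and that the joint component $S$ of $v$ has more than $\sqrt n$ vertices. We claim that the root of $\cT(v)$ is good.

Call a non-root node \emph{supported} if a downward path in $S$ leads from it to a terminal node, using only the layer of the edge to its parent. Supported terminal nodes are good. Let $u$ be the root or a supported internal node, and let $\ell$ be a layer other than that of its parent edge, if it has one. Since $S$ is larger than the tree, some self-avoiding layer-$\ell$ path in $S$ leads from $u$ out of the tree. This path cannot start with the parent edge, so it moves downward until it first meets a terminal node. Thus $u$ has a supported child in layer $\ell$. In the layer of its parent edge it has one by definition. The claim follows by induction from the bottom of the tree.

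Next, for $s\le t$ we have $\phi^s(v)-\ph_p^{(s)}(\log(n/v))\to0$, uniformly over bounded ages. This follows by induction on $s$ from \eqref{rec} and \eqref{good}. Indeed, labels below $\epsilon n$ contribute $O(\epsilon^{1-\g_\ell})$ to $x_\ell^s(v)$, and by Lemma~\ref{L.weights} the remaining sums are Riemann sums for \eqref{K}. Another application of \eqref{good} and Lemma~\ref{L.weights}(ii) shows that the expected number of vertices in joint components larger than $\sqrt n$ is at most
\[
n\Big(p\int_0^\infty e^{-a}F(\ph_p^{(t)}(a))\,da+o(1)\Big).
\]
Now let $t\to\infty$.
\end{proof}

For the lower bound, fix $p'<p$ with $\zeta(p')>0$, and let $\ph=(x_\ell,y_\ell)_{\ell\le r}$ denote $\ph_{p'}$, extended as in \eqref{ext}. Choose $\eta>0$ with $(1-\eta)^3p\ge p'$, and take $\eta_0$ from Lemma~\ref{L.weights}(iii). On $[-1,\infty)$, the functions $U_\ell\circ\ph$ and $V_\ell\circ\ph$ are continuous, monotone, bounded and bounded away from zero. So we can choose $\Delta\in(0,1/2)$ with $e^{-\Delta}\ge1-\eta$ such that, for all $b\ge0$ and all $\ell$,
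\begin{equation}\label{Delta}
U_\ell(\ph(b-2\Delta))\ge(1-\eta)U_\ell(\ph(b)),\qquad V_\ell(\ph(b-2\Delta))\ge(1-\eta)V_\ell(\ph(b)).
\end{equation}
We use the following notation.
\begin{itemize}
\item $Q=Q_n\to\infty$ is an integer of order $O(\log\log n)$, and $h=ne^{-Q\Delta}$.
\item $B_i$ is the set of vertices in $(ne^{-(i+1)\Delta},ne^{-i\Delta}]$, for $0\le i<Q$.
\item $H=\{j\le h:\min_\ell\xi_j^\ell\ge\eta_0\}$ is the set of \emph{hubs}.
\item $A=A(n,h)$ is obtained by starting from the open hubs and repeatedly adding any open vertex of $(h,n]$ that has a neighbor in the current set in every layer.
\end{itemize}

\begin{lemma}\label{L.active}
We have $|A|\ge(\zeta(p')-o_P(1))n$. Moreover, there is $c>0$ such that whp $w^\ell(A)\ge cW_n^\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
Take $t=Q+1$, so that \eqref{scales} holds, and declare a terminal node good if it is open and its label is a hub. We show that for large $n$ and $q=Q,Q-1,\dots,0$,
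\begin{equation}\label{wave}
\phi^{Q+1-q}(v)\ge\ph((i-q)\Delta)\qquad\text{for all }v\in B_i,\ 0\le i<Q .
\end{equation}
The $o(1)$ terms below are uniform in the indices, because all blocks lie above $h\to\infty$.

For $q=Q$ the $y$-coordinates on the right vanish. As $x_\ell(0)\le p'$, we also have
\[
x^1_\ell(v)\ge p\,\frac{w^\ell(H)}{W_{v-1}^\ell}\ge(1-o(1))\,p(1-\eta)e^{-(1-\g_\ell)(Q-i)\Delta}\ge x_\ell((i-Q)\Delta).
\]

Assume \eqref{wave} for some $q\ge1$. Put $s=Q+2-q$, fix a layer and $v\in B_i$, and write $a=(i-q+1)\Delta$ and $b_j=(j-q)\Delta$. We must show that $\phi^s(v)\ge\ph(a)$. We insert the induction hypothesis and \eqref{good} into \eqref{rec}, and sum over each block with Lemma~\ref{L.weights}(ii). Only blocks with $b_j\ge-\Delta$ are used. For these, $U(\ph(b_j))$ and $V(\ph(b_j))$ are bounded below, so the additive errors in that lemma are also relative errors.

Since $v^{-\g}\ge n^{-\g}e^{\g i\Delta}$, a block with $q-1\le j<i$ contributes to $y^s(v)$ at least
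\[
(1-o(1))\,p\g\theta\,V(\ph(b_j))\int_{b_j+\Delta}^{b_j+2\Delta}e^{\g(a-b)}\,db .
\]
If $a>0$, these intervals cover $[0,a]$. So \eqref{Delta} and \eqref{ext} give $y^s(v)\ge(1-o(1))(1-\eta)(p/p')\,y(a)\ge y(a)$. If $a\le0$, then $y(a)=0$.

Since $W_{v-1}\le W_{ne^{-i\Delta}}$, a block with $\max(i+1,q)\le j<Q$ contributes to $x^s(v)$ at least
\[
(1-o(1))\,pe^{-\Delta}(1-\g)\,U(\ph(b_j))\int_{b_j}^{b_j+\Delta}e^{-(1-\g)(b-a)}\,db .
\]
The hubs contribute at least the same expression with $1-\eta$ in place of $U(\ph(b_j))$ and with the integral taken over $[b_Q,\infty)$. Together these intervals cover $[a\vee0,\infty)$. Using $U\le1$, \eqref{Delta} and \eqref{ext}, we get $x^s(v)\ge(1-o(1))(1-\eta)^2(p/p')\,x(a)\ge x(a)$. This proves \eqref{wave}.

Let $\pi_v$ be the probability that the root of $\cT(v)$ is good. By \eqref{good} and \eqref{wave} with $q=0$, for $v\in B_i$,
\[
\pi_v\ge p\,\Psi(\boldsymbol\xi_v,\ph(i\Delta))\ge p\prod_\ell x_\ell(0)>0 .
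\]
Lemma~\ref{L.weights}(ii) now gives
\[
\liminf_n\frac1n\sum_{h<v\le n}\pi_v\ge p\int_0^\infty e^{-a}F(\ph(a-\Delta))\,da\ge\frac{pe^{-\Delta}}{p'}\,\zeta(p')\ge\zeta(p').
\]
Let $I_v$ indicate that the exploration of $\cM_n$ from $v$ yields a tree with distinct labels and a good root. Then $I_v=1$ implies $v\in A$. By Lemma~\ref{L.coupling}, $E[I_v]=\pi_v+o(1)$ and $E[I_vI_{v'}]=\pi_v\pi_{v'}+o(1)$, uniformly in $v\ne v'$. Both assertions follow from Chebyshev's inequality, applied to $\sum_vI_v/n$ and to $\sum_vw_v^\ell I_v/W_n^\ell$.
\end{proof}

\begin{lemma}\label{L.join}
If $Q=\lceil 2\log\log n/(\Delta\min_\ell\g_\ell)\rceil$, then $A$ is jointly connected whp.
\end{lemma}

\begin{proof}
Let $n'=ne^{-\Delta}$ and $A'=A(n',h)\subseteq A$. By Lemma~\ref{L.active} with $(n',Q-1)$ in place of $(n,Q)$, whp $w^\ell(A')\ge cW_n^\ell$ for all $\ell$. Condition on a realization of $\cM_{n'}$ with this property. The vertices in $(n',n]$ then choose their edges and states independently.

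Fix $\ell$. By construction, every component of layer $\ell$ restricted to $A'$ contains a hub. Let $S$ be a nonempty union of such components with $w^\ell(S)\le w^\ell(A'\setminus S)$, and let $k\ge1$ be the number of hubs in $S$. Then $w^\ell(S)\ge k\eta_0h^{-\g_\ell}$. Call $v\in(n',n]$ a \emph{bridge} for $S$ if it is open, its first two layer-$\ell$ edges end in $S$ and in $A'\setminus S$ respectively, and its first edge in every other layer ends in $A'$. Every bridge belongs to $A$.

Each $v\in(n',n]$ is a bridge with probability at least $ckh^{-\g_\ell}n^{\g_\ell-1}$. So $S$ has no bridge with probability at most
\[
\exp(-ck(n/h)^{\g_\ell})\le\exp(-ck\log^2n).
\]
A set $S$ is determined by its hubs, so there are at most $n^k$ sets with $k$ hubs. By the union bound, whp every $S$ has a bridge. In that case $A'$ lies in a single component of layer $\ell$ restricted to $A$. Finally, each vertex of $A$ is joined to an open hub by a layer-$\ell$ path in $A$, and all open hubs belong to $A'$.
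\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(i)]
Lemmas~\ref{L.active} and~\ref{L.join} give $C_1(n)\ge(\zeta(p')-o_P(1))n$ for every $p'<p$; this is trivial when $\zeta(p')=0$. By part (ii), $C_1(n)\ge(\zeta(p)-o_P(1))n$. Together with Lemma~\ref{L.upper}, this gives both limits.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{P.robust}]
\textbf{Sufficiency.} Assume \eqref{robust} and let $p>0$. Choose $Y$ so large that $(1+Y/\theta_\ell)^{-\theta_\ell}\le1/(2r)$ for all $\ell$. For numbers $Z=Z_0>Z_1>\dots>Z_r=0$, consider the profile $\ph$ given by
\[
x_\ell(a)=\frac p2\,e^{-(1-\g_\ell)(Z-a)^+},\qquad y_\ell(a)=Y\,1(a\ge Z-Z_\ell).
\]
For $b\ge Z$ we have $U_\ell(\ph(b))\ge(1-1/(2r))^r\ge1/2$. Hence the $x$-coordinates of $\cK_p\ph$ dominate those of $\ph$.

Next let $b=Z-u$ with $u\in[Z_j,Z_{j-1}]$. The factors \eqref{factor} of the layers $\ell<j$ are at least $1/2$, and the others are at least $x_\ell(b)$. By \eqref{robust}, $V_j(\ph(b))\ge(p/4)^re^{-\g_ju}$. So for $a\ge Z-Z_j$, the coordinate $y_j$ of $\cK_p\ph(a)$ is at least
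\[
p\g_j\theta_j(p/4)^r\int_{Z_j}^{Z_{j-1}}e^{\g_j(u-Z_j)}e^{-\g_ju}\,du=p\g_j\theta_j(p/4)^re^{-\g_jZ_j}(Z_{j-1}-Z_j).
\]
Choosing $Z_{r-1},\dots,Z_0$ in turn makes each of these bounds at least $Y$. Then $\ph$ is a subsolution, and $\zeta(p)>0$.

\textbf{Necessity.} Suppose that \eqref{robust} fails at $j$. Choose $\alpha_\ell\in(0,1-\g_\ell)$ for $\ell\ge j$ such that $\alpha:=\sum_{\ell\ge j}\alpha_\ell>\g_j$. Assume $\zeta(p)>0$ and write $\ph_p=(x_\ell,y_\ell)_{\ell\le r}$. Let $Z$ be the largest number such that
\begin{equation}\label{slide}
\max\{x_\ell(a),y_\ell(a)\}\le e^{-\alpha_\ell(Z-a)}\qquad\text{for all }a\in[0,Z],\ \ell\ge j .
\end{equation}
It exists because $Z=0$ qualifies, $\ph_p$ is continuous and $x_j(0)>0$.

Each factor \eqref{factor} is at most $\min\{1,C(x+y)\}$. Hence $U_\ell(\ph_p(b))$ and $V_\ell(\ph_p(b))$ are at most $Ce^{-\alpha(Z-b)^+}$ for all $b\ge0$. Insert this bound into \eqref{K}, and use $\alpha_\ell<1-\g_\ell$, $\alpha_\ell\le\alpha$ and $\g_\ell<\alpha$. For $a\in[0,Z]$ and $\ell\ge j$ we obtain
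\[
x_\ell(a)\le Cp\,e^{-\alpha_\ell(Z-a)},\qquad y_\ell(a)\le Cp\,e^{-\alpha(Z-a)},
\]
where $C$ does not depend on $p$ or $Z$. If $Cp<1$, then by continuity \eqref{slide} also holds for a larger $Z$, which is a contradiction. Thus $p_c\ge1/C>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.exp}]
Put $\mu=r(1-\g)$. The hypothesis says that $\mu>\g$, so $0<p_c<1$. For $p\in(p_c,1)$, all layers of $\ph_p$ equal one pair $(x,y)$. Regard $F$, $U=U_\ell$ and $V=V_\ell$ as functions of this pair, with subscripts now denoting partial derivatives. Differentiating \eqref{K} gives
\begin{equation}\label{ode}
x'=L:=(1-\g)(x-pU),\qquad y'=R:=\g(y+\theta pV),\qquad y(0)=0 .
\end{equation}
Write $x_0(p)=x(0)>0$. This is nondecreasing in $p$. Since $\zeta(p)\ge px_0^r$, Theorem~\ref{T}(ii) shows that $x_0(p)\to0$ as $p\downarrow p_c$. Also $y$ increases strictly to infinity, and hence $x(a)\to p$. From \eqref{factor},
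\begin{equation}\label{bounds}
x^r\le F,U,V\le C(x+y)^r,\qquad U_x+V_x+V_y\le C\min\{(x+y)^{r-1},(1+y)^{-\theta}\}.
\end{equation}

\textbf{Step 1: the derivative of $x_0$.} The orbit is the graph of a bounded function $x=X_p(y)$, $y\ge0$, which solves $dX/dy=f:=L/R$. Fix $p_1>p_c$. The function $f$ is smooth on the set where $p\in[p_1,1]$, $x\in[x_0(p_1),1]$ and $y\ge0$. A calculation gives
\[
f_p=-\g(1-\g)\,\frac{yU+\theta xV}{R^2},\qquad f_x=\frac{L_x}{R}-\frac{LR_x}{R^2}.
\]
By \eqref{bounds}, $f_x\ge c/y$ and $|f_p|\le C/y$ for large $y$, uniformly on this set.

For $p,\tilde p\in[p_1,1)$, the difference $D=X_{\tilde p}-X_p$ satisfies $dD/dy=\bar f_xD+(\tilde p-p)\bar f_p$. Here the bars denote averages over the segment from $(p,X_p(y))$ to $(\tilde p,X_{\tilde p}(y))$. Since $D$ is bounded and $\int^\infty\bar f_x=\infty$,
\[
D(y)=-(\tilde p-p)\int_y^\infty\bar f_p(u)\exp\Big(-\int_y^u\bar f_x\Big)\,du .
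\]
The integrand is $O(u^{-1-c})$. Thus $D\to0$ locally uniformly as $\tilde p\to p$, and dominated convergence gives $x_0'(p)=-\int_0^\infty f_p\exp(-\int_0^uf_x)\,du$, evaluated along the orbit.

Let $g=L_x+R_y=1-(1-\g)pU_x+\g\theta pV_y$. Along the orbit, $Rf_x=g-\frac{d}{da}\log R$ and $dy=R\,da$. Changing variables back to $a$, we obtain
\begin{equation}\label{deriv}
\theta p\,V(x_0,0)\,x_0'(p)=(1-\g)\int_0^\infty(yU+\theta xV)\exp\Big(-\int_0^ag\Big)\,da .
\end{equation}

\textbf{Step 2: the orbit near the threshold.} All constants below are uniform as $p\downarrow p_c$. Since $r\ge2$ and $\mu>\g$, we can choose $\nu\in[1,r)$ with $\nu(1-\g)>\g$. Fix a small $\eta\in(0,p_c)$, and let $T=T(p)$ be the first age at which $x=\eta$.

At a point where $y=x^\nu$ and $x\le\eta$, \eqref{ode} and \eqref{bounds} give
\[
(\log y-\nu\log x)'\le\g-\nu(1-\g)+C(\eta^{r-\nu}+\eta^{r-1})<0,
\]
provided $\eta$ is small. As $y(0)=0$, it follows that $y\le x^\nu\le x$ on $[0,T]$. On this interval, therefore,
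\[
(\log x)'=1-\g-O(x^{r-1})\ge(1-\g)/2,
\]
again for small $\eta$. This bounds $\int_0^Tx^{r-1}\,da$ uniformly, and integrating once more gives
\begin{equation}\label{xT}
x(a)\asymp e^{-(1-\g)(T-a)},\qquad 0\le a\le T .
\end{equation}
In particular, $T\to\infty$ as $p\downarrow p_c$. Moreover, $c\le\g\theta p\int_{T-1}^Tx^r\,da\le y(T)\le1$ and $\g y\le y'\le\g(y+\theta)$. So $y(a)\asymp e^{\g(a-T)}$ for $a\ge T$. By \eqref{bounds}, we conclude that $\int_0^\infty|g-1|\,da\le C$.

\textbf{Step 3: the exponent.} The exponential in \eqref{deriv} is now of order $e^{-a}$. On $[0,T]$ the integrand is at most $Ce^{-a}x^{r+1}\le Ce^{-T}e^{-(\mu-\g)(T-a)}$. On $[T,\infty)$ it is of order $e^{-a}e^{\g(a-T)}$. Hence the integral is of order $e^{-T}$, and by \eqref{bounds} and \eqref{xT},
\[
x_0^r\,x_0'\asymp e^{-T}\asymp x_0^{1/(1-\g)} .
\]
In other words, the derivative of $x_0^{(\mu-\g)/(1-\g)}$ with respect to $p$ is of order one. Since $x_0\to0$ as $p\downarrow p_c$, we get
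\[
e^{-T}\asymp(p-p_c)^{1/(\mu-\g)} .
\]
Finally, $F\asymp x^r$ on $[0,T]$ and $F\asymp1$ afterwards, so
\[
\zeta(p)\asymp e^{-T}\Big(1+\int_0^Te^{(1-\mu)u}\,du\Big).
\]
This is of order $e^{-T}$ if $\mu>1$, of order $Te^{-T}$ if $\mu=1$, and of order $e^{-\mu T}$ if $\mu<1$. Substituting $\g=1/(\tau-1)$ gives $\min\{1,\mu\}/(\mu-\g)=\beta$, and $\mu=1$ exactly when $\tau=2+1/(r-1)$.
\end{proof}

\end{document}
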